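\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Limits of conformal Gauss maps]{Strongly conformally harmonic maps as limits of conformal Gauss maps of Willmore surfaces}
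\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dorfmeister and Wang showed that a suitably oriented strongly conformally harmonic map from a Riemann surface $M$ to $SO^+(1,n+3)/SO^+(1,3)\times SO(n)$ is the conformal Gauss map of a possibly branched Willmore surface in $S^{n+2}$, unless it belongs to an exceptional class. We prove that the conformal Gauss maps form an open subset of the space of these harmonic maps, and that this subset is dense if and only if $M$ is non-compact. For every non-compact $M$ and every $n\geq1$, the closure of the set of conformal Gauss maps of Willmore \emph{immersions} of $M$ is obtained by adding exactly the exceptional maps. The same holds for every prescribed branch divisor. The proof rests on a Weierstrass type representation in which the branch divisor is the divisor of a single holomorphic one-form.
\end{abstract}

\maketitle

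\noindent{\bf Keywords:} Willmore surfaces; conformal Gauss map; loop groups; Runge approximation.

\vspace{1mm}
\noindent{\bf MSC(2020):} 53C43, 53A31, 58E20, 32E30.

\section{Introduction}

It is an old problem to recognize the Gauss maps of a class of surfaces among all maps into a Grassmannian. In Euclidean space it was studied by Kenmotsu \cite{Kenmotsu} and by Hoffman and Osserman \cite{HO}. For minimal surfaces it has a simple global answer: on a non-compact Riemann surface, every holomorphic map into the complex quadric is the Gauss map of a conformal minimal immersion \cite{AFL2}.

In conformal geometry tangent planes are replaced by mean curvature spheres. For a conformal immersion $y:M\to S^{n+2}$ these form the conformal Gauss map
\[Gr_y:M\to G/K=SO^+(1,n+3)/SO^+(1,3)\times SO(n).\]
By Blaschke, Bryant, Ejiri and Rigoli \cite{Blaschke,Bryant1984,Ejiri,Rigoli}, this map is harmonic exactly when $y$ is a Willmore surface, that is, a critical point of the integral of the squared trace-free second fundamental form.

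The converse problem was treated by Dorfmeister and Wang \cite[Theorems 3.11 and 3.17]{DW1}. Conformal Gauss maps satisfy a nilpotency condition, and the harmonic maps which satisfy it are called strongly conformally harmonic. Dorfmeister and Wang proved that a non-constant map $f$ of this kind, suitably oriented, determines a map $y_f:M\to S^{n+2}$. Either $y_f$ is a Willmore immersion with conformal Gauss map $f$ on an open dense set, or $y_f$ is constant. In the second case we call $f$ \emph{exceptional}. Burstall \cite{Burstall} gave an invariant proof and a local extension to non-harmonic maps. Wang \cite{Wang} found the normalized potentials, in the sense of \cite{DPW}, of the maps which contain a constant lightlike vector. These include the exceptional ones.

In \cite{DW1} the first case is called generic, in an informal sense. The results above do not say whether an exceptional map can be deformed into a conformal Gauss map on the same surface $M$. Perturbing a potential is not enough, for two reasons. The perturbation creates monodromy. Moreover $G$ is not compact, so the Iwasawa decomposition is not global and the new map is a priori defined only on an open subset, even if $M$ is a disc \cite{DW2}.

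We settle the question of genericity for every Riemann surface and in every codimension. Let $\cH(M)$ be the space of non-constant, suitably oriented, strongly conformally harmonic maps, with the topology of smooth convergence on compact sets. Let $\cE(M)$ be the set of exceptional maps and $\cW(M)$ its complement. Let $\cW_D(M)\subset\cW(M)$ consist of the maps for which $y_f$ has branch divisor $D$, so that $\cW_0(M)$ corresponds to immersions. Our main result, Theorem \ref{thm-main}, states that $\cW(M)$ is open, that
\[\overline{\cW(M)}=\cH(M)\quad\Longleftrightarrow\quad M\text{ is non-compact},\]
and that for non-compact $M$ and every effective divisor $D$,
\[\overline{\cW_D(M)}=\cW_D(M)\cup\cE(M).\]
Thus on a non-compact surface the condition of \cite{DW1} characterizes the limits of conformal Gauss maps, with no exceptional case. The proof has two directions.

\begin{enumerate}
\item {\it From Willmore surfaces to their limits.}
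The map $y_f$ need not depend continuously on $f$ at the zeros of $\dd f$. We show that a fixed branch divisor nevertheless passes to every non-exceptional limit (Theorem \ref{thm-hurwitz}). We then describe the exceptional maps explicitly. This gives, on each compact surface, an exceptional map which is not a limit of conformal Gauss maps (Theorem \ref{thm-compact}).

\item {\it From a harmonic map to nearby Willmore surfaces.}
For non-compact $M$ we represent all of $\cH(M)$ by holomorphic potentials in a \emph{linear} space. One coefficient $\delta$ of the potential vanishes identically exactly in the exceptional case, and otherwise its divisor is the branch divisor (Theorem \ref{thm-rep}). This answers, in terms of potentials, the question on the immersion property in \cite[Remark 3.13]{DW1}. We prove that the Iwasawa decomposition fails only in real codimension at least four (Theorem \ref{thm-iwasawa}), so that a surface in general position avoids the bad set. Finally we solve the closing conditions, which may degenerate at exceptional maps and have to be rescaled there. The outcome is a Runge theorem with prescribed branch divisor (Theorem \ref{thm-runge}).
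\end{enumerate}

We use the loop group method of Dorfmeister, Pedit and Wu \cite{DPW}. It was first applied to Willmore surfaces by H\'elein \cite{Helein}, and to their conformal Gauss maps in \cite{DW2}. For the harmonic maps used by H\'elein, an immersion criterion is given in \cite{KW}. Our treatment of the closing conditions adapts the period dominating sprays of Alarc\'on and Forstneri\v c \cite{AF,AFL} to loop groups.

Section 2 recalls the construction of $y_f$ and carries out the first direction. Section 3 contains the second direction and the main theorem. The proof of Theorem \ref{thm-iwasawa} is given in the Appendix.

\section{Willmore surfaces in $S^{n+2}$ and their limits}

Throughout, $n\geq 1$ and Riemann surfaces are connected. Divisors are locally finite. Maps converge if they converge with all derivatives on compact sets.

\subsection{The conformal Gauss map in the light cone model}

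We regard $S^{n+2}$ as the space of null lines in $\R^{n+4}_1$, and extend the Lorentzian product $\langle\,,\rangle$ complex bilinearly. Put $G=SO^+(1,n+3)$ and $K=SO^+(1,3)\times SO(n)$, with symmetric decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. A map $f:M\to G/K$ is a bundle $V\subset M\times\R^{n+4}_1$ of oriented Lorentzian $4$-spaces, that is, a family of oriented $2$-spheres. Write
\[\dd=\cD+\cN,\]
where the connection $\cD$ preserves $V$ and $V^\perp$, and the skew-symmetric one-form $\cN$ exchanges them. Then $\cN$ represents $\dd f$.

Let $z=u+iv$ be a complex coordinate. The map $f$ is harmonic if and only if $\cN_z$ is holomorphic with respect to $\cD_{\bar z}$. Equivalently \cite{DPW}, if $\alpha$ is the Maurer--Cartan form of a local frame of $f$, then
\begin{equation}\label{eq-alpha}
\alpha_\lambda=\lambda^{-1}\alpha'_{\mathfrak p}+\alpha_{\mathfrak k}+\lambda\alpha''_{\mathfrak p}
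\end{equation}
is flat for all $\lambda\in S^1$. Here $'$ and $''$ denote the $(1,0)$ and $(0,1)$ parts.

Every isotropic $2$-plane in a fibre of $V_\C$ has the form $W=\Span\{Y,e_1+ie_2\}$. Here $(Y,N,e_1,e_2)$ is a real basis, $Y$ and $N$ are null with $\langle Y,N\rangle=-1$, and $e_1,e_2$ are orthonormal and orthogonal to $Y,N$. We call $W$ \emph{positive} if this basis is positively oriented. Note that $W\cap\overline W=\C Y$. Every isotropic line lies in exactly one positive plane. The group $SO^+(1,3)$ is transitive on the positive planes, and $O^+(1,3)$ is transitive on all isotropic planes.

\begin{definition}
A harmonic map $f:M\to G/K$ is strongly conformally harmonic \cite{DW1} if $\cN_zV^\perp_\C$ is isotropic at each point. We call it positive if $\cN_zV^\perp_\C$ lies in a positive plane at each point. The space of non-constant positive harmonic maps is denoted by $\cH(M)$.
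\end{definition}

The first condition is the equation $B_1^tI_{1,3}B_1=0$ of \cite{DW1}. Positivity only fixes an orientation. Indeed, the set where $\cN_z|_{V_\C^\perp}$ has rank two is empty or has discrete complement, so it is connected. Hence a strongly conformally harmonic map is positive for at least one orientation of $V$. Limits of positive harmonic maps are positive and harmonic.

The conformal Gauss map of a conformal immersion $y=[Y]$ is the bundle $V$ with oriented basis $(Y,Y_{z\bar z},Y_u,Y_v)$. In this case $\cN_zY=\cN_zY_{\bar z}=0$, and skew-symmetry gives
\begin{equation}\label{eq-gauss}
\cN_zV^\perp_\C\subset\Span\{Y,Y_{\bar z}\}.
\end{equation}
The plane on the right is positive.

\subsection{Branch points}

A smooth weakly conformal map $y$ is a \emph{branched conformal immersion with branch divisor $D$} if, in a coordinate centred at any point $p$, the derivative $y_z$ is $z^{D(p)}$ times a smooth non-vanishing vector. Apart from the description of the branch points, the next lemma is due to Dorfmeister and Wang \cite{DW1}. The use of $W$ follows Burstall \cite{Burstall}.

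\begin{lemma}\label{lem-y}
Let $f\in\cH(M)$. There is a unique smooth bundle $W$ of positive planes which contains $\cN_zV^\perp_\C$, and it is preserved by $\cD_{\bar z}$. The map $y_f=W\cap\overline W:M\to S^{n+2}$ satisfies one of the following:
\begin{enumerate}[$(a)$]
\item $y_f$ is a branched conformal immersion, and away from its branch points it is a Willmore surface with conformal Gauss map $f$;
\item $y_f$ is constant.
\end{enumerate}
If $f$ is the conformal Gauss map of a conformal immersion $y$ on some open set, then $y=y_f$ there.
\end{lemma}

\begin{proof}
A local frame identifies $V_\C$ with $\C^2\otimes\overline{\C^2}$ in such a way that the positive planes are the planes $L\otimes\overline{\C^2}$, with $L\subset\C^2$ a line. The connection on $V$ is induced by an $\mathfrak{sl}(2,\C)$-connection on $\C^2$, also denoted by $\cD$. Choose local $\cD_{\bar z}$-holomorphic frames of $V_\C^\perp$ and $\overline{\C^2}$. The components of $\cN_z|_{V^\perp_\C}$ are then $2n$ holomorphic sections of $\C^2$. They are pointwise collinear, and one of them, say $\sigma$, does not vanish identically. Dividing $\sigma$ by a holomorphic function gives a holomorphic section $\ell$ without zeros. The bundle $W=\C\ell\otimes\overline{\C^2}$ has the required properties. It is unique away from the isolated zeros of $\dd f$, so it is unique and globally defined.

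The map $y_f$ has the lift $Y=\ell\otimes\bar\ell$. By skew-symmetry $\cN_zW=0$, and since $Y$ is real, $\cN Y=0$. Hence
\[Y_z=\cD_z\ell\otimes\bar\ell,\qquad Y_{\bar z}=\ell\otimes\overline{\cD_z\ell}\in W.\]
So $y_f$ is weakly conformal, and modulo $Y$ the vector $Y_z$ is a smooth non-vanishing vector times
\begin{equation}\label{eq-w}
w=\det(\ell,\cD_z\ell).
\end{equation}
The curvature $[\cD_u,\cD_v]=-[\cN_u,\cN_v]$ annihilates $Y$, so it preserves $\C\ell$. Therefore $w_{\bar z}=\det(\ell,\cD_{\bar z}\cD_z\ell)=0$.

As $M$ is connected, either $y_f$ is constant, or it is a branched conformal immersion whose branch divisor is locally the divisor of $w$. Where $w\neq0$ we have $W=\Span\{Y,Y_{\bar z}\}$, and $Y_{z\bar z}\in V$ because $\cN_zW=0$. Since $W$ is positive, $f$ is the oriented conformal Gauss map of $y_f$. Since $f$ is harmonic, $y_f$ is Willmore. The last assertion follows from \eqref{eq-gauss} and the uniqueness of $W$.
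\end{proof}

We write $\cW(M)$ and $\cE(M)$ for the sets of maps in cases $(a)$ and $(b)$. Thus $\cW(M)$ consists of the non-constant conformal Gauss maps of the ``strong Willmore maps'' of \cite{DW1}. For $f\in\cW(M)$ let $D_f$ be the branch divisor of $y_f$, and put $\cW_D(M)=\{f\in\cW(M):D_f=D\}$.

If $\dd f(p)\ne0$, then $W_p$ is the only positive plane which contains the image of $\cN_z|_{V^\perp_\C}$ at $p$. So $y_f(p)$ depends continuously on $(f(p),\dd f(p))$ as long as $\dd f(p)\neq0$. The next theorem also covers the zeros of $\dd f$.

\begin{theorem}\label{thm-hurwitz}
Let $f_k\to f$ in $\cH(M)$, with $f\in\cW(M)$.
\begin{enumerate}
\item For large $k$ we have $f_k\in\cW(M)$.
\item Every neighbourhood of a branch point of $y_f$ contains a branch point of $y_{f_k}$ for large $k$.
\item If $f_k\in\cW_D(M)$ for all $k$, then $f\in\cW_D(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
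Part (1) holds because $y_{f_k}\to y_f$ pointwise away from the zeros of $\dd f$. For (2) and (3) we may pass to subsequences.

We work on a small coordinate disc centred at a point $p$, with converging frames of the $f_k$. On such a disc holomorphic frames are given by a Neumann series for the Cauchy transform, so they can be chosen to converge as well. The preceding proof then yields holomorphic sections $\sigma_k\to\sigma=z^a\ell$, where $\ell$ has no zeros. By Hurwitz's theorem $\sigma_k$ has at most $a$ zeros, counted with multiplicity, and they tend to $0$. We may assume that their number is $a-b$, with $b\geq0$ independent of $k$. Divide $\sigma_k$ by the monic polynomial with these zeros. This gives sections $\ell_k$ without zeros, and by the maximum principle and \eqref{eq-w},
\[\ell_k\to z^b\ell,\qquad w_k\to z^{2b}w.\]
Now (2) follows from Hurwitz's theorem. In the situation of (3) we obtain $D(p)=m+2b$, where $m=D_f(p)$. It remains to show that $b=0$.

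By the Leibniz rule and induction, $w_k$ vanishes at $0$ to order at least $r$ if and only if the vectors $\cD_z^j\ell_k(0)$, $0\le j\le r$, are collinear. Here $\cD$ is the connection of $f_k$. Take $r=m+2b$ and let $k\to\infty$. We find that the vectors
\[\cD_z^j(z^b\ell)(0)=\frac{j!}{(j-b)!}\,\cD_z^{j-b}\ell(0),\qquad b\le j\le m+2b,\]
are collinear. So $w$ vanishes to order at least $m+b$, and $b=0$.
\end{proof}

\subsection{The exceptional maps}

Let $f$ be exceptional, and project stereographically from the point $y_f$. The spheres of $f$ become affine planes
\begin{equation}\label{eq-planes}
h+\re(\C g)\subset\R^{n+2},\qquad h\in\R^{n+2},\quad g\in\C^{n+2}\setminus\{0\},\quad\langle g,g\rangle=0.
\end{equation}
Let $e_0,e_\infty$ be null vectors representing $0$ and $\infty$, with $\langle e_0,e_\infty\rangle=-1$, and identify $\R^{n+2}$ with their orthogonal complement. For $a\in\C^{n+2}$ put $\hat a=a+\langle a,h\rangle e_\infty$. Then $V^\perp$ consists of the vectors $\hat\nu$ with $\nu$ normal to the plane. We orient \eqref{eq-planes} so that $\Span\{e_\infty,\hat{\bar g}\}$ is positive.

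\begin{lemma}\label{lem-exc}
Let $g$ be holomorphic, let $h$ be harmonic, and let $\langle h_z,g\rangle=0$. Then the family \eqref{eq-planes} is constant or belongs to $\cE(M)$. If $M$ is non-compact, every element of $\cE(M)$ has this form up to a M\"obius transformation.
\end{lemma}

\begin{proof}
Let $\top$ denote the component along the plane. From $\dd\hat a=\widehat{\dd a}+\langle a,\dd h\rangle e_\infty$ we get
\begin{equation}\label{eq-Nexc}
\cN_z\hat\nu=\widehat{\nu_z^\top}+\langle\nu,h_z\rangle e_\infty .
\end{equation}
This lies in $\Span\{e_\infty,\hat{\bar g}\}$ for all $\nu$ if and only if $\bar g_z$ has no normal component, that is, if and only if $[g]$ is holomorphic. In that case, if $M$ is non-compact, we can take $g$ holomorphic. We can also achieve $\langle h_z,g\rangle=0$ by adding $\phi g+\bar\phi\bar g$ to $h$, where $\phi$ solves $\bar\partial\phi=-\langle\bar\partial h,\bar g\rangle/|g|^2$.

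Assume these two normalizations. Then $h_{z\bar z}$ is normal. Let $\nu$ be a complex normal field with $\cD_{\bar z}\hat\nu=0$, so that $\nu_{\bar z}\in\C g$. We have $\nu_z^\top=-\langle\nu,g_z\rangle\bar g/|g|^2$. The function $\langle\nu,g_z\rangle$ is holomorphic, and $(\bar g/|g|^2)_{\bar z}$ is normal. Hence
\[\cD_{\bar z}(\cN_z\hat\nu)=\big(\langle\nu_z^\top,h_{\bar z}\rangle+\langle\nu_{\bar z},h_z\rangle+\langle\nu,h_{z\bar z}\rangle\big)e_\infty=\langle\nu,h_{z\bar z}\rangle e_\infty .\]
So the family is harmonic if and only if $h$ is.
\end{proof}

\begin{theorem}\label{thm-compact}
Let $M$ be compact.
\begin{enumerate}
\item If $f\in\cE(M)$ and $\dd f$ has no zeros, then $f\notin\overline{\cW(M)}$.
\item Such a map $f$ exists.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $f_k\in\cW(M)$ and $f_k\to f$. Choose stereographic coordinates in which $y_f=0$. Then $y_k=y_{f_k}$ tends to $0$ uniformly. The mean curvature vector $H_k$ of $y_k$ at $p$ is that of the sphere $f_k(p)$. These spheres stay in a compact subset of $G/K$, so $H_k$ is uniformly bounded. For large $k$ and any conformal metric on $M$ we obtain
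\[\Delta|y_k|^2=2|\dd y_k|^2\big(1+\langle y_k,H_k\rangle\big)\geq|\dd y_k|^2\]
away from the branch points. Integration over $M$ shows that $y_k$ is constant, a contradiction.

(2) We construct $f$ in $\R^3\subset\R^{n+2}$, using the classical relation between Legendrian curves and null curves (cf.\ \cite{Bryant1988}). By Bryant \cite[Theorem G]{Bryant1982}, every compact Riemann surface has a holomorphic Legendrian embedding in $\C P^3$. We write it as $[a:b]$, with $a,b\in\C^2$ and $a^tb_z=b^ta_z$. The Legendrian lines form a three-dimensional family on which $Sp(4,\C)$ is transitive, and those meeting the curve form a family of dimension at most two. So we may assume that the curve misses the line $a=0$.

Identify $\C^3$ with the symmetric $2\times2$ matrices, the quadratic form being the determinant. Locally choose a holomorphic symmetric matrix $\Psi$ with $\Psi a=b$. It is unique up to multiples of the null vector
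\[g=\begin{pmatrix}a_2^2&-a_1a_2\\-a_1a_2&a_1^2\end{pmatrix}.\]
So the planes \eqref{eq-planes} with $h=\re\Psi$ define a map $f$ on all of $M$. Moreover
\[2\langle\Psi_z,g\rangle=a^t\Psi_za=a^tb_z-b^ta_z=0.\]
Suppose that $\dd f(p)=0$. By \eqref{eq-Nexc}, both $g_z$ and $\Psi_z$ are multiples of $g$ at $p$. Then $a_z=ca$ for some $c\in\C$, and $b_z=\Psi_za+\Psi a_z=cb$. This is impossible for an embedding. Hence $\dd f$ has no zeros, and $f\in\cE(M)$ by Lemma \ref{lem-exc}.
\end{proof}

\section{Strongly conformally harmonic maps of non-compact surfaces}

We first set up the loop groups and the Weierstrass representation. Then we study the closing conditions and prove the main theorem.

\subsection{Loop groups}

Let $\cA$ be the Sobolev algebra $H^1(S^1,\C)$. Let $\cA_+$ and $\cA_-$ be the subalgebras of functions with only non-negative, respectively non-positive, Fourier modes. Let $V_0=\R^4_1$ be the base point of $G/K$, and put $\rho=\diag(I_4,-I_n)$. Fix a positive plane $W_0=\Span\{Y_0,Z_0\}$, where $Z_0=e_1+ie_2$ and $(Y_0,N_0,e_1,e_2)$ is a basis of $V_0$ as in Section 2.1. Using matrices with entries in $\cA$, we define
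\begin{align*}
\Lambda&=\{\Phi:S^1\to SO(1,n+3,\C)\ :\ \Phi(-\lambda)=\rho\,\Phi(\lambda)\rho\},\\
\Lambda_\R&=\{F\in\Lambda: F(S^1)\subset G\},\qquad \Gamma=\{F\in\Lambda_\R:F(1)=I\},\\
P&=\{B\in\Lambda: B\text{ has entries in }\cA_+,\ B(0)W_0=W_0\}.
\end{align*}
These are separable Hilbert Lie groups, and $\Lambda$ and $P$ are complex. Evaluation at $\lambda=1$ maps $\Lie\Lambda_\R$ onto $\mathfrak g$, and hence $\Lambda_\R$ onto $G$. The group $P$ is connected, since it retracts onto the stabilizer of $W_0$ in $SO(4,\C)\times SO(n,\C)$. The Lie algebra $\mathfrak q$ of this stabilizer has codimension one in $\mathfrak k_\C$.

Write $(a\wedge b)c=\langle a,c\rangle b-\langle b,c\rangle a$, and put $E=\bar Z_0\wedge N_0$. Then $EY_0=\bar Z_0$ and $\bar E\in\mathfrak q$. So $\mathfrak k_\C=\mathfrak q\oplus\C E=\mathfrak q+\mathfrak k$, and therefore
\begin{equation}\label{eq-sum}
\Lie\Lambda=\Lie\Lambda_\R+\Lie P.
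\end{equation}
Thus $\Lambda_\R P$ is open, and on it the Iwasawa decomposition $\Phi=FB$ can locally be chosen smoothly. Put
\[X=\Gamma\backslash\Lambda,\qquad X^\circ=\Gamma\backslash\Lambda_\R P.\]
Then $X$ is a second countable real Hilbert manifold on which $\Lambda$ acts from the right. We write $x\cdot\eta\in T_xX$ for the infinitesimal action. Given a representative $\Phi$ of $x$, we identify $T_xX$ with $\Lie\Lambda/\Lie\Gamma$ by means of $\dot\Phi\Phi^{-1}$. Then $x\cdot\eta$ is the class of $\Ad\Phi\,\eta$.

\begin{theorem}\label{thm-iwasawa}
The set $X\setminus X^\circ$ is contained in a countable union of submanifolds of $X$ of real codimension four.
\end{theorem}

The proof is in the Appendix.

\begin{corollary}\label{cor-sard}
Let $\mathcal S$ be a second countable Hilbert manifold, $U$ a surface, and $\mathrm{ev}:\mathcal S\times U\to X$ a smooth submersion. Then $\mathrm{ev}(\{s\}\times U)\subset X^\circ$ for all $s$ outside a meagre set.
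\end{corollary}

\begin{proof}
The preimage of each submanifold in Theorem \ref{thm-iwasawa} has codimension four. Its projection to $\mathcal S$ is a Fredholm map of index $-2$. By the Sard--Smale theorem \cite{Smale}, the image of this map is meagre.
\end{proof}

The elements of $\Lambda_\R\cap P$ are constant and preserve $V_0$ and $W_0$. So there are smooth maps
\[\mathbf f:X^\circ\to G/K,\quad \Gamma FB\mapsto F(1)V_0,\qquad\quad \by:X^\circ\to S^{n+2},\quad \Gamma FB\mapsto[F(1)Y_0].\]
Since $\Gamma$ is normal in $\Lambda_\R$, this group acts on $X$ from the left, and $\by(Fx)=F(1)\by(x)$. In particular $\by$ is a submersion.

Our potentials take values in the closed complex subspaces
\[\h_0=\lambda^{-1}(W_0\wedge V_0^\perp)\oplus\Lie P,\qquad \h=\h_0\oplus\C E.\]
Both are invariant under $\Ad P$. For $\h$ this is clear. For $\h_0$ one needs $[\beta,\eta]\in\mathfrak q$ for $\beta\in\mathfrak p_\C$ and $\eta\in W_0\wedge V_0^\perp$, which holds because $\eta W_0=0$ and $\eta V_0^\perp\subset W_0$.

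Let $\mathfrak g_y$ be the isotropy algebra of $y\in S^{n+2}$. Since $\mathfrak g_\infty$ contains the translations, we have
\begin{equation}\label{eq-two}
\mathfrak g_y+\mathfrak g_{y'}=\mathfrak g\qquad\text{for } y\neq y'.
\end{equation}

\begin{lemma}\label{lem-dy}
Let $x=\Gamma\Phi\in X^\circ$.
\begin{enumerate}
\item We have $x\cdot\h_0=\ker\dd\by_x$. In particular, $\Ad\Phi\,\h_0+\Lie\Gamma$ contains every $\psi\in\Lie\Lambda_\R$ with $\psi(1)\in\mathfrak g_{\by(x)}$.
\item The real linear map $\C\ni c\mapsto\dd\by(x\cdot cE)$ is injective.
\item Every point of $X^\circ$ has the form $xe^{\eta_1}\cdots e^{\eta_l}$ with $\eta_i\in\h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the invariance properties above, it suffices to prove (1) and (2) for $\Phi=I$. If $\psi\in\Lie\Lambda_\R$ and $\beta\in\Lie P$, then $\dd\by(\psi+\beta)=\psi(1)Y_0$ modulo $Y_0$. The space $\h_0$ is the sum of $\Lie P$ and the space of real loops
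\[\lambda^{-1}\eta+\eta_0+\lambda\bar\eta,\qquad\eta\in W_0\wedge V_0^\perp,\quad\eta_0\in\mathfrak k\cap\mathfrak q .\]
The values of these loops at $\lambda=1$ form the space
\[\big((Y_0^\perp\cap V_0)\wedge V_0^\perp\big)\oplus(\mathfrak k\cap\mathfrak q)=\mathfrak g_{[Y_0]}.\]
This proves (1). Since $\bar E\in\Lie P$, we have $\dd\by(cE)=(cE+\bar c\bar E)Y_0=c\bar Z_0+\bar cZ_0$, which proves (2).

The group generated by $\exp\h$ contains $P$ and $K$. The values at $\lambda=1$ of its elements in $\Lambda_\R$ form a subgroup of $G$ containing $K$ and $\exp\mathfrak g_{[Y_0]}$. By \eqref{eq-two} this subgroup is $G$. So $X^\circ$ lies in a single orbit, which proves (3).
\end{proof}

In stereographic coordinates on $S^{n+2}$ we can therefore write
\begin{equation}\label{eq-dy}
\dd\by\big(x\cdot(\zeta+cE)\big)=\re\big(c\,\bg(x)\big),\qquad\zeta\in\h_0,
\end{equation}
where $\bg$ is smooth, $\C^{n+2}$-valued, and has linearly independent real and imaginary parts.

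\subsection{The Weierstrass representation}

\begin{definition}
A datum on an open subset $U$ of a Riemann surface is a pair $(\varphi,\xi)$, where $\xi$ is a holomorphic $\h$-valued one-form and $\varphi:U\to X$ satisfies $\dd\varphi=\varphi\cdot\xi$. The datum is regular if $\varphi(U)\subset X^\circ$. We denote by $\xi_{-1}$ the coefficient of $\lambda^{-1}$ in $\xi$, and by $\delta$ the scalar one-form with $\xi\equiv\delta E$ modulo $\h_0$.
\end{definition}

\begin{theorem}\label{thm-rep}
Let $U$ be a non-compact Riemann surface.
\begin{enumerate}
\item Let $(\varphi,\xi)$ be a regular datum with $\xi_{-1}\not\equiv0$. Then $f=\mathbf f\circ\varphi$ belongs to $\cH(U)$, and $y_f=\by\circ\varphi$. The maps $\cN_z|_{V_\C^\perp}$ and $\xi_{-1}|_{(V_0^\perp)_\C}$ have the same rank. The map $f$ is exceptional if and only if $\delta\equiv0$. Otherwise $D_f$ is the divisor $(\delta)$.
\item Every $f\in\cH(U)$ arises in this way.
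\item Let $U$ be simply connected, let $p\in U$, and let $\xi$ be any holomorphic $\h$-valued one-form. Then the datum with potential $\xi$ and initial value $\varphi(p)=x$ is regular on all of $U$ for every $x\in X$ outside a meagre set.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Locally $\varphi=\Gamma\Phi$, with $\dd\Phi=\Phi\xi$ and $\Phi=FB$. The form
\[F^{-1}\dd F=B\xi B^{-1}-\dd B\,B^{-1}\]
is real and twisted. Its negative Fourier part is the $(1,0)$-form $\lambda^{-1}B(0)\xi_{-1}B(0)^{-1}$. So it has the shape \eqref{eq-alpha}, where $\alpha'_{\mathfrak p}=B(0)\xi_{-1}B(0)^{-1}$ takes values in $W_0\wedge V_0^\perp$. Hence $f$ is harmonic and positive, the ranks agree, and $W=F(1)W_0$. This gives $y_f=\by\circ\varphi$. By \eqref{eq-dy} we have $2\,\partial y_f=\bg(\varphi)\delta$, which proves the remaining assertions.

(2) This is the argument for invariant potentials in \cite{DH,DW3}, with $P$ in place of the full positive loop group. The frames of $f$ which map $W_0$ to $W$ form a principal bundle with the connected structure group $K\cap P$. It has a global section, because $U$ is homotopy equivalent to a graph. The form $\alpha_\lambda$ of this section takes values in $\h$. Its $(0,1)$ part takes values in $\Lie P$, because $\cD_{\bar z}$ preserves $W$.

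Consider the local $\Lambda_\R$-valued solutions of $\dd F=F\alpha_\lambda$ which agree with the chosen frame at $\lambda=1$. They differ by constant left factors in $\Gamma$. The maps $FP$ into $\Lambda/P$ are holomorphic, so locally there are smooth $P$-valued maps $B$ such that $FB$ is holomorphic. Two such maps $B$ differ by a holomorphic $P$-valued right factor. These factors define a holomorphic principal $P$-bundle on $U$, which is topologically trivial since $P$ is connected.

By Bungart's theorem \cite{Bungart}, a topologically trivial holomorphic principal bundle over a Stein space, with a complex Banach Lie group as structure group, is holomorphically trivial. So $B$ can be chosen globally. Then $\varphi=\Gamma FB$ and $\xi=B^{-1}\alpha_\lambda B+B^{-1}\dd B$ form the required datum.

(3) Let $\dd\Phi=\Phi\xi$ and $\Phi(p)=I$. Apply Corollary \ref{cor-sard} to $(x,q)\mapsto x\Phi(q)$.
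\end{proof}

\subsection{The closing conditions}

In this subsection $M$ is non-compact and $D$ is an effective divisor on $M$. Fix holomorphic one-forms $\theta$ and $\omega$ on $M$ with $(\theta)=0$ and $(\omega)=D$. A \emph{continuous form} on a compact subset of $M$ is a continuous multiple of $\theta$, and we measure it by the supremum norm of its coefficient. Two data are close on a compact set if both $\varphi$ and $\xi$ are uniformly close there.

A compact set $S\subset M$ is \emph{Runge} if $M\setminus S$ has no relatively compact component. A \emph{Runge domain} is a non-empty, smoothly bounded, possibly disconnected compact Runge set. We use the following standard facts; see \cite{Bishop} and \cite[Chapter 1]{AFL}.

\begin{enumerate}[(R1)]
\item Every non-empty Runge set has a basis of neighbourhoods which are Runge domains, and $M$ is exhausted by connected Runge domains. Let $Q\subset\operatorname{int}Q'$ be Runge domains, with $Q'$ connected. Then $Q'$ deformation retracts onto a Runge set obtained by attaching finitely many disjoint arcs to $Q$ at their end points.
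\item A continuous function on a Runge set $S$ which is holomorphic in the interior is a uniform limit of holomorphic functions on $M$. By projecting to finite-dimensional subspaces, one extends this to functions with values in $\h_0$.
\item Let $S$ be a connected Runge set made up of finitely many smoothly bounded compact domains and arcs. If a scalar function as in (R2) has no zeros on the domains, the approximating functions can be chosen without zeros on $M$.
\end{enumerate}

For (R3), first remove the zeros on the arcs by a small perturbation. The function is then homotopic, as a map to $\C^*$, to the restriction of a holomorphic map $M\to\C^*$. Apply (R2) to a logarithm of the quotient.

Let $C\subset M$ be a connected finite graph which is Runge. Choose open arcs $I_1,\dots,I_m\subset C$ whose removal leaves a tree, and a point $p$ of this tree. Let $\gamma_i:[0,1]\to C$ be a loop at $p$ which runs once through $I_i$ and otherwise stays in the tree. For $x\in X$ and a continuous $\h$-valued form $\xi$ on $C$, let $\varphi_i$ solve $\dd\varphi_i=\varphi_i\cdot\gamma_i^*\xi$ with $\varphi_i(0)=x$. The \emph{period map}
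\[\Pi(x,\xi)=(\varphi_1(1),\dots,\varphi_m(1))\in X^m\]
is smooth, since it is obtained by solving linear differential equations in a Banach algebra. The equation $\dd\varphi=\varphi\cdot\xi$, $\varphi(p)=x$, has a single-valued solution on $C$ if and only if
\begin{equation}\label{eq-close}
\Pi(x,\xi)=(x,\dots,x).
\end{equation}
If in addition $\xi$ is holomorphic on an open set which deformation retracts onto $C$, we obtain a datum on that set.

\begin{lemma}\label{lem-period}
Suppose that \eqref{eq-close} holds, that $\varphi(I_i)\subset X^\circ$, and that $\by\circ\varphi$ is non-constant on each $I_i$. Then there is a finite-dimensional space $\mathcal F$ of holomorphic one-forms on $M$ such that
\[\mathcal F\otimes\h_0\to X^m,\qquad\zeta\mapsto\Pi(x,\xi+\zeta),\]
is a submersion at $0$.
\end{lemma}

\begin{proof}
Fix $i$, and lift $\varphi_i$ to a solution of $\dd\Phi=\Phi\xi$ along $\gamma_i$. A variation $\dot\xi$ produces the variation
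\begin{equation}\label{eq-var}
(\dot\Phi\Phi^{-1})(q)=\int_p^q\Ad\Phi\,\dot\xi .
\end{equation}
Choose $q_1,q_2\in I_i$ with different values of $\by\circ\varphi$. Take
\begin{equation}\label{eq-bump}
\dot\xi=\sigma_1b_1+\sigma_2b_2,\qquad b_1,b_2\in\h_0,
\end{equation}
where $\sigma_a$ is a continuous form supported near $q_a$, which is non-negative along $\gamma_i$ and has integral one. This does not affect the other loops. As the supports shrink, the resulting operator $\h_0^2\to T_xX$ converges in norm to
\[(b_1,b_2)\mapsto\Ad\Phi(q_1)\,b_1+\Ad\Phi(q_2)\,b_2\mod\Lie\Gamma.\]
By Lemma \ref{lem-dy}(1) and \eqref{eq-two}, its image contains $\Lie\Lambda_\R$. It also contains $\Ad F(\Lie P)$, where $\Phi(q_1)=FB$. By \eqref{eq-sum} the limit operator is surjective.

Surjectivity is an open condition on bounded operators between Banach spaces. So it holds for small supports, simultaneously for all $i$. It persists when the $2m$ forms $\sigma_a$ are replaced by close holomorphic approximations, which exist by (R2). Let $\mathcal F$ be their span.
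\end{proof}

Note that the corrections $\zeta$ do not change $\delta$. The hypothesis of Lemma \ref{lem-period} fails for exceptional maps. In that case we introduce a small multiple $t\delta$ and divide the period of $\by$ by $t$.

\begin{lemma}\label{lem-start}
Let $Q$ be a connected Runge domain, and let $(\varphi,\xi)$ be a regular datum near $Q$ with $\xi$ taking values in $\h_0$. Then $(\varphi,\xi)$ can be approximated on $Q$ by regular data near $Q$ with $(\delta)=D$.
\end{lemma}

\begin{proof}
By \eqref{eq-dy}, $\by\circ\varphi$ is constant. Choose stereographic coordinates in which it equals $0$. Choose a graph $C\subset Q$ which is a deformation retract of $Q$ and avoids the support of $D$. Put $x=\varphi(p)$, and complete the submersion $\by$ to a chart $(\by,r)$ of $X$ centred at $x$. Choose a continuous scalar form $\delta_0$, supported in $\bigcup I_i$ and not identically zero on any $I_i$, such that
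\[\re\int_{I_i}\bg(\varphi)\,\delta_0=0,\qquad i=1,\dots,m.\]
This is possible, since these are finitely many real linear conditions.

Let $t\in\R$, and let $\delta$ and $\zeta$ be continuous forms on $C$ with values in $\C$ and $\h_0$. Let $\varphi_i$ be the solution along $\gamma_i$ for the form $\xi+\zeta+t\delta E$, with $\varphi_i(0)=x$. Near $(0,\delta_0,0)$ define the smooth map
\[\widetilde\Pi(t,\delta,\zeta)=\Big(\re\int_{\gamma_i}\bg(\varphi_i)\,\delta,\ \ r(\varphi_i(1))\Big)_{i=1,\dots,m}.\]
It vanishes at $(0,\delta_0,0)$. By \eqref{eq-dy}, $\by(\varphi_i(1))$ is $t$ times the first entry. So $\widetilde\Pi=0$ implies the closing condition.

We claim that, for a suitable finite-dimensional space $\mathcal F$ of holomorphic one-forms on $M$, the derivative of $\widetilde\Pi$ at $(0,\delta_0,0)$ with respect to $\zeta\in\mathcal F\otimes\h_0$ is surjective. Fix $i$. By Lemma \ref{lem-dy}(2) there are points $q_1,q_2\in I_i$, in this order along $\gamma_i$, with
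\[v=\re\int_{q_1}^{q_2}\bg(\varphi)\,\delta_0\neq0.\]
We use the variations \eqref{eq-bump} at these points. As the supports shrink, \eqref{eq-var} stays bounded and converges, locally uniformly away from $q_1$ and $q_2$, to the step function with jumps $\Ad\Phi(q_a)\,b_a$ at $q_a$. This convergence is uniform for bounded $b_1,b_2$. So the derivative of $\widetilde\Pi$ converges in norm, and as before it suffices to show that the limit operator is surjective.

First take $b_2=0$. By Lemma \ref{lem-dy}(1), the jump at $q_1$ is an arbitrary vector in $\ker\dd\by$. Transport from $q_1$ to the end of $\gamma_i$ is a diffeomorphism of $X$. It preserves $\by$ near $\varphi(q_1)$, because $\xi$ is $\h_0$-valued. So the variation of $\varphi_i(1)$ is an arbitrary vector in $\ker\dd\by_x$, and the variation of the second entry is arbitrary.

Next let $A\in\R I\oplus\mathfrak{so}(n+2)$ be an infinitesimal similarity fixing $0$, and choose $\psi\in\Lie\Lambda_\R$ with $\psi(1)=A$. By Lemma \ref{lem-dy}(1) we can choose the two jumps to be $\psi$ and $-\psi$ modulo $\Lie\Gamma$. Then the variation of $\varphi_i$ vanishes outside the arc from $q_1$ to $q_2$. In particular the second entry does not vary. By equivariance, $\bg(e^{s\psi}\varphi)=e^{sA}\bg(\varphi)$, so the first entry varies by $Av$. This is an arbitrary vector of $\R^{n+2}$, and the claim follows.

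The implicit function theorem now gives a continuous solution $\zeta(t,\delta)\in\mathcal F\otimes\h_0$ of $\widetilde\Pi=0$, with $\zeta(0,\delta_0)=0$. Apply (R3) to $\delta_0/\omega$ to obtain a holomorphic one-form $\delta$ on $M$ with $(\delta)=D$ which is close to $\delta_0$ on $C$. After that, choose $t\ne0$ so small that $t\delta$ is small on $Q$. The potential $\xi+\zeta(t,\delta)+t\delta E$ and the initial value $x$ define a datum near $Q$. It is as close to $(\varphi,\xi)$ on $Q$ as we wish, and hence regular near $Q$.
\end{proof}

\begin{lemma}\label{lem-extend}
Let $Q\subset\operatorname{int}Q'$ be Runge domains, with $Q'$ connected. Every regular datum near $Q$ with $(\delta)=D$ can be approximated on $Q$ by regular data near $Q'$ with $(\delta)=D$.
\end{lemma}

\begin{proof}
{\bf Step 1: Extension along arcs.} Let $S$ be obtained from $Q$ as in (R1), with arcs avoiding the support of $D$. Near the two ends of an arc, multiply $\xi$ by a cut-off function, on segments so short that $\varphi$ stays in $X^\circ$. By Lemma \ref{lem-dy}(3), the two resulting points of $X^\circ$ differ by a product $e^{\eta_1}\cdots e^{\eta_l}$ with $\eta_j\in\h$. On the rest of the arc put $\xi=\sum\sigma_j\eta_j$, where the $\sigma_j$ are bump forms of integral one with consecutive disjoint supports. We obtain a continuous form $\xi$ on $S$ and a single-valued solution $\varphi$ on $S$.

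{\bf Step 2: Approximation.} Choose a graph $C\subset S$ which is a deformation retract of $S$ and has all its vertices in $\operatorname{int}Q$. We can then take $p$ and the arcs $I_i$ in $\operatorname{int}Q$. Since $\delta$ has isolated zeros there, Lemma \ref{lem-period} applies and gives a space $\mathcal F$.

Apply (R2) to the $\h_0$-part of $\xi$ and (R3) to $\delta/\omega$. This gives a holomorphic $\h$-valued form on $M$ with $(\delta)=D$, arbitrarily close to $\xi$ on $S$. By the implicit function theorem, a small correction in $\mathcal F\otimes\h_0$ restores \eqref{eq-close}. Let $U$ be a relatively compact open neighbourhood of $Q'$ which deformation retracts onto $Q'$. We have found a datum on $U$ with $(\delta)=D$ which is close to the given one on $Q$, and hence regular near $Q$. We denote it again by $(\varphi,\xi)$.

{\bf Step 3: General position.} Let $\mathcal B$ be the separable Hilbert space of square integrable holomorphic $\h_0$-valued one-forms on $U$. Put
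\[\mathcal S=\{(x,\zeta)\in X\times\mathcal B:\Pi(x,\xi+\zeta)=(x,\dots,x)\}.\]
By Lemma \ref{lem-period}, $\mathcal S$ is a submanifold near $s_0=(\varphi(p),0)$. Each $s\in\mathcal S$ defines a datum $(\varphi_s,\xi+\zeta)$ on $U$ with the same $\delta$, and the map $\mathrm{ev}(s,q)=\varphi_s(q)$ is smooth.

Let $q\in Q'$. If $q\notin C$, enlarge $C$ by an arc in $U$ which starts at $q$ and meets $C$ only in its end point. After shrinking the $I_i$, we may use $q$ as base point. By Lemma \ref{lem-period} and the implicit function theorem, every $x'$ near $\varphi(q)$ is the value at $q$ of a datum with potential $\xi+\zeta(x')$. Here $\zeta(x')\in\mathcal B$ is smooth in $x'$ and vanishes at $\varphi(q)$. This is a local right inverse of $\mathrm{ev}(\cdot,q)$ through $s_0$.

So $\mathrm{ev}$ is a submersion along $\{s_0\}\times Q'$, and by compactness on a product neighbourhood of this set. By Corollary \ref{cor-sard} and Baire's theorem, there are $s$ arbitrarily close to $s_0$ whose data are regular near $Q'$.
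\end{proof}

\subsection{The closure of the set of conformal Gauss maps}

\begin{theorem}\label{thm-runge}
Let $M$ be a non-compact Riemann surface, $Q\subset M$ a non-empty Runge set, and $U\supset Q$ an open set. Let $f:U\to G/K$ be a positive harmonic map which is non-constant on each component of $U$. Let $D$ be an effective divisor on $M$ such that $D(q)=D_f(q)$ at every point $q\in Q$ near which $f$ is not exceptional. Then there are $f_k\in\cW_D(M)$ such that $f_k\to f$ and $y_{f_k}\to y_f$ on a neighbourhood of $Q$.
\end{theorem}

\begin{proof}
After removing a discrete set from $U$, we may assume that $D=D_f$ on the non-exceptional components. Choose a Runge domain $Q_0\subset U$ with $Q\subset\operatorname{int}Q_0$. Choose connected Runge domains $Q_j$, $j\ge1$, which exhaust $M$ and satisfy $Q_{j-1}\subset\operatorname{int}Q_j$.

By Theorem \ref{thm-rep}(2), $f$ comes from a regular datum on $U$. Apply Lemma \ref{lem-start} on each component of $Q_0$ where $f$ is exceptional. This gives an approximating regular datum $(\varphi_0,\xi_0)$ near $Q_0$ with $(\delta)=D$. Lemma \ref{lem-extend} then gives, inductively, regular data $(\varphi_j,\xi_j)$ near $Q_j$ with $(\delta)=D$, each as close as we like to its predecessor on $Q_{j-1}$.

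Fix $p\in Q_0$. We choose the errors so small that $\varphi_j(p)$ converges and $\xi_j$ converges locally uniformly. By continuous dependence for differential equations, the data then converge to a datum $(\varphi,\xi)$ on $M$. Regularity on $Q_j$ is an open condition, so we can choose all errors after the $j$-th step small enough that the limit is regular on $Q_j$. In the same way we keep the limit close to the original datum on $Q_0$, and we ensure that $\xi_{-1}\not\equiv0$ and $\delta\not\equiv0$. By Hurwitz's theorem, $(\delta)=D$.

By Theorem \ref{thm-rep}(1), $\mathbf f\circ\varphi\in\cW_D(M)$. By the Cauchy estimates, $\mathbf f\circ\varphi$ and $\by\circ\varphi$ approximate $f$ and $y_f$ with all derivatives on compact subsets of $\operatorname{int}Q_0$.
\end{proof}

For $D=0$ this contains a Runge theorem for Willmore immersions: a conformal Willmore immersion near $Q$ with no totally umbilic component is a limit of conformal Willmore immersions of $M$. We can now prove the main result.

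\begin{theorem}\label{thm-main}
Let $M$ be a Riemann surface and let $n\geq1$. Closures are taken in $\cH(M)$.
\begin{enumerate}
\item The set $\cW(M)$ is open. It is dense if and only if $M$ is non-compact.
\item If $M$ is non-compact, then for every effective divisor $D$,
\[\overline{\cW_D(M)}=\cW_D(M)\cup\cE(M).\]
In particular, every exceptional map is a limit of conformal Gauss maps of conformal Willmore immersions $M\to S^{n+2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Openness is Theorem \ref{thm-hurwitz}(1). If $M$ is compact, then $\cW(M)$ is not dense, by Theorem \ref{thm-compact}.

Let $M$ be non-compact. Theorem \ref{thm-hurwitz}(3) gives $\overline{\cW_D(M)}\subset\cW_D(M)\cup\cE(M)$. If $f\in\cE(M)$, then Theorem \ref{thm-runge} imposes no condition on $D$. Applying it to an exhaustion of $M$ by Runge domains shows that $f\in\overline{\cW_D(M)}$. This proves (2), and (2) implies that $\cW(M)$ is dense.
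\end{proof}

We can also say which of the cases in \cite[Theorem 3.11]{DW1} is generic, and that branch points cannot be avoided there.

\begin{corollary}
Let $M$ be non-compact. Each of the following conditions defines an open and dense subset of $\cH(M)$:
\begin{enumerate}
\item $f$ contains no constant lightlike vector;
\item $f\in\cW(M)$, and $y_f$ has at least $m$ distinct branch points, where $m$ is given;
\item (for $n\geq2$) $f\in\cW(M)$, and $\cN_z|_{V_\C^\perp}$ has rank two somewhere, that is, $y_f$ is not S-Willmore.
\end{enumerate}
In particular, $\cW_0(M)$ is nowhere dense.
\end{corollary}

\begin{proof}
Condition (1) says that the spheres $f(p)$ have no common point, which is an open condition because $S^{n+2}$ is compact. Conditions (2) and (3) are open by Theorem \ref{thm-hurwitz}.

For density, let $f\in\cH(M)$ and let $Q$ be a Runge domain. Apply Theorem \ref{thm-runge} to the union of $Q$ and a small closed disc disjoint from $Q$. We may give $D$ at least $m$ points outside this union, which proves (2). For (1), prescribe on the disc the conformal Gauss map of a piece of the Clifford torus in $S^3$. Its mean curvature spheres are the tangent great spheres, and these have no common point. For (3), prescribe the map given by a regular datum with potential
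\[\big(\lambda^{-1}(Y_0\wedge\nu_1+Z_0\wedge\nu_2)+E\big)\dd z,\]
where $\nu_1,\nu_2\in V_0^\perp$ are linearly independent.
\end{proof}

\begin{remark}
On a compact surface some exceptional maps can be limits of conformal Gauss maps. For example, let $y$ be a non-flat complete minimal surface in $\R^3$ of finite total curvature with embedded planar ends, compactified as in \cite{Bryant1984}. As $t\to0$, the tangent planes of $ty$ converge to planes through the origin, and the limit is exceptional. Theorem \ref{thm-compact} gives a necessary condition for an exceptional map on a compact surface to be a limit. We do not determine all such limits.
\end{remark}

\section{Appendix: Proof of Theorem \ref{thm-iwasawa}}

Put $N=n+4$. For $x=\Gamma\Phi$, the loop $R=\bar\Phi^{-1}\Phi$ depends only on $x$. It is a standard idea to study the Iwasawa decomposition through the Birkhoff factorization of $R$; see for instance \cite{BRS}. In our case the Lorentzian signature strongly restricts the partial indices.

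\vspace{1mm}
{\bf Step 1: The partial indices.} By the factorization theorem in the algebra $\cA$ \cite[Chapter II]{CG}, we can write
\[R=R_-\diag(\lambda^{-k_1},\dots,\lambda^{-k_N})R_+,\qquad R_\pm\in GL(N,\cA_\pm),\]
with unique integers $k_1\geq\dots\geq k_N$. Their sum is zero, because $\det R=1$. Put $H=\Phi\cA_+^N$, so that $\bar H=\bar\Phi\cA_-^N$. The columns $s_1,\dots,s_N$ of $\Phi R_+^{-1}$ form an $\cA_+$-basis of $H$, and the $\lambda^{k_i}s_i$ form an $\cA_-$-basis of $\bar H$. Hence
\begin{equation}\label{eq-int}
\lambda^aH\cap\lambda^b\bar H=\Span_\C\{\lambda^rs_i: a\le r\le k_i+b\}.
\end{equation}

The function $\langle s_i,s_l\rangle$ lies in $\cA_+\cap\lambda^{-k_i-k_l}\cA_-$, so it vanishes if $k_i+k_l>0$. The Gram determinant is not zero. Thus there is a permutation $\pi$ with $k_i+k_{\pi(i)}\le0$ for all $i$, and summation gives $k_{\pi(i)}=-k_i$.

Conjugation maps $\lambda H\cap\bar H$ to $\lambda^{-1}(\lambda H\cap\bar H)$. By \eqref{eq-int}, the isotropic space $\Span\{s_i(1):k_i>0\}$ is therefore real. In Lorentzian signature it has dimension at most one. So the indices are
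\[(k,0,\dots,0,-k),\qquad k\geq0.\]

Put $Z=H\cap\bar H$. This space is preserved by conjugation and by the involution $(\iota s)(\lambda)=\rho s(-\lambda)$. For $s\in Z$ let $\epsilon(s)=(\Phi^{-1}s)(0)$. Then $\epsilon\iota=\rho\epsilon$. For $s,s'\in Z$ the function $\langle s,s'\rangle$ is constant and equals $\langle\epsilon s,\epsilon s'\rangle$.

\vspace{1mm}
{\bf Step 2: If $k=0$, then $x\in X^\circ$.} In this case $s_1,\dots,s_N$ is a basis of $Z$. Both $\epsilon$ and the evaluation at any $\lambda\in S^1$ are isometries from $Z$ onto $\C^N$. So the space $Z_\R$ of real elements is Lorentzian, and its $\iota$-fixed subspace $Z_\R^+$ has dimension four. If $s\in Z_\R$ is timelike, then $s(\lambda)$ and $\rho s(-\lambda)$ lie in the same time cone for all $\lambda$. So $s+\iota s$ is timelike, and $Z^+_\R$ is Lorentzian.

Since $O^+(1,3)$ is transitive on isotropic planes, there is a linear isometry $F:\R^N_1\to Z_\R$ such that $FV_0=Z^+_\R$, $\epsilon FW_0=W_0$, and $F(1)$ preserves the time orientation. Here we view $F$ as a loop of matrices. After changing the sign of the last column if necessary, $F(1)\in G$. Then $F\in\Lambda_\R$ and $\Phi^{-1}F\in P$.

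\vspace{1mm}
{\bf Step 3: Four twisted loops for $k>0$.} The line $H\cap\lambda^{-k}\bar H=\C s_1$ is preserved by $\iota$ and by $s\mapsto\lambda^{-k}\bar s$. We may assume that $s_1=\lambda^{-k}\bar s_1$. Then
\[u(\tau)=e^{ik\tau/2}s_1(e^{i\tau}),\qquad\tau\in\R,\]
is real, null and nowhere zero. So it stays in one half of the light cone. Since $u(\tau+2\pi)=(-1)^ku(\tau)$, we have $k=2j$ and $u=\lambda^js_1$. Since $\rho$ preserves each half of the cone and $\iota u=\pm u$, we have
\[\iota u=u,\qquad\iota s_1=(-1)^js_1 .\]
By \eqref{eq-int},
\[Z=\Span\{\lambda^au:|a|\le j\}\oplus\Span\{s_2,\dots,s_{N-1}\},\qquad\dim Z=N+2j-1.\]

The first summand is $\iota$-invariant. Choose $\iota$-eigenvectors $\tilde s_2,\dots,\tilde s_{N-1}$ which span a complement to it. Together with $s_1$ they are linearly independent at every $\lambda\in S^1$, and so are their images under $\epsilon$. The vector $v_1=\epsilon(s_1)$ is null and orthogonal to these images. So the $\epsilon(\tilde s_i)$ give a basis of $v_1^\perp/\C v_1$ consisting of $\rho$-eigenvectors. There are two cases.
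\begin{enumerate}[$(a)$]
\item If $j$ is odd, then $v_1\in(V_0^\perp)_\C$. So four of the $\tilde s_i$ have eigenvalue $+1$.
\item If $j$ is even, then $j\geq2$ and $v_1\in(V_0)_\C$. So two of the $\tilde s_i$ have eigenvalue $+1$, and $n$ of them have eigenvalue $-1$.
\end{enumerate}
The loops
\begin{equation}\label{eq-loops}
\lambda^a\,\tilde s_i\wedge u,\qquad |a|\le j-1,\quad\iota\tilde s_i=(-1)^a\tilde s_i,
\end{equation}
belong to $\Lie\Lambda$ and are linearly independent. There are at least four of them in case $(a)$, and at least $2+2n\geq4$ in case $(b)$.

\vspace{1mm}
{\bf Step 4: The codimension.} For $j\geq1$ let $X_j$ be the set of points with $k=2j$. By Steps 2 and 3, these sets cover $X\setminus X^\circ$. The operator
\[T_x:\cA_+^N\to\cA^N/\cA_-^N,\qquad v\mapsto Rv,\]
is Fredholm by the factorization in Step 1, and it depends smoothly on $x$. Its kernel is $\Phi^{-1}Z$, whose dimension is constant on $X_j$.

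Fix $x_0=\Gamma\Phi\in X_j$. Choose complements to the kernel and the image of $T_{x_0}$, and take the Schur complement of the invertible block of $T_x$. This gives a smooth map $\mu$ from a neighbourhood of $x_0$ to $\operatorname{Hom}(\ker T_{x_0},\operatorname{coker}T_{x_0})$, with $\ker\mu(x)\cong\ker T_x$. In particular $\mu$ vanishes on $X_j$. Its derivative at $x_0$ is the map from the kernel to the cokernel induced by $\dot T$.

For $|a|\le j-1$ we have $\lambda^au\in\lambda H\cap\lambda^{-1}\bar H$, by \eqref{eq-int}. Let $\oint$ denote the mean value over $S^1$. The functional $v\mapsto\oint\langle\bar\Phi v,\lambda^au\rangle$ then vanishes on $\cA_-^N$ and on $R\cA_+^N$, so it is defined on $\operatorname{coker}T_{x_0}$.

For $\psi\in\Lie\Lambda_\R$ consider the variation $e^{t\sqrt{-1}\,\psi}\Phi$. It gives $\dot R=2\sqrt{-1}\,\bar\Phi^{-1}\psi\Phi$. Apply $\dot\mu$ to $\Phi^{-1}\tilde s_i$ and then apply the functional above. Up to a non-zero constant factor, the result is
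\[\oint\lambda^a\langle\psi\tilde s_i,u\rangle=-\frac12\oint\operatorname{tr}\big(\psi\cdot\lambda^a\,\tilde s_i\wedge u\big).\]
The pairing $\oint\operatorname{tr}$ is non-degenerate on $\Lie\Lambda$, which is the complexification of $\Lie\Lambda_\R$. So the loops \eqref{eq-loops} give at least four functionals of $\psi$ which are linearly independent over $\C$. Hence $\dd\mu_{x_0}$ has real rank at least four.

Choose four real components of $\mu$ with independent differentials at $x_0$. Near $x_0$, their common zero set is a submanifold of codimension four which contains $X_j$. Since $X$ is second countable, countably many such submanifolds cover $\bigcup_j X_j$. \hfill$\Box$

\begin{remark}
We have not passed to identity components of $\Lambda$ or $\Lambda_\R$. The two open Iwasawa cells listed in \cite{DW2} are represented by $I$ and $\diag(-1,1,1,1,-1,1,\dots,1)$. Both representatives have $R=I$, so both cells lie in $\Lambda_\R P$ by Step 2. They are not separated by a wall. The twisting changes the sign of a spin lift of the second representative, so they lie in different components of $\Lambda$.
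\end{remark}

\end{document}
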